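\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\dd}{\operatorname{div}}
\newcommand{\rc}{\operatorname{Ric}}
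\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\au}{\operatorname{Aut}_0}
\newcommand{\ka}{K\"ahler }
\newcommand{\kr}{K\"ahler-Ricci }
\newcommand{\ke}{K\"ahler-Einstein }
\newcommand{\wpm}{Weil-Petersson }

\title[The Weil-Petersson metric of K\"ahler-Ricci solitons]
{A Short Proof of the Well-Definedness Criterion for the Weil-Petersson Metric of Fano K\"ahler-Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Cao, Sun and Zhang: the \wpm metric of a Fano \kr soliton is independent of the soliton metric exactly when the connected automorphism group acts trivially on the Kuranishi space. The proof rests on the fact that a holomorphic unitary representation of a connected complex Lie group is trivial, and it uses no variation formula. We also reprove that the \wpm metric is then K\"ahler, without assuming that the nearby fibers carry solitons.
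\end{abstract}

\maketitle

\section{Introduction}

The \wpm metric measures an infinitesimal deformation of a complex manifold by the $L^2$ norm of its harmonic representative, taken with respect to a canonical metric. It goes back to Weil \cite{weil} for hyperbolic Riemann surfaces, where Ahlfors \cite{ahlfors} proved it to be K\"ahler. Koiso \cite{koiso} extended this to \ke manifolds, and Siu \cite{siu} and Schumacher \cite{sch} showed how to obtain the harmonic representatives from distinguished lifts of vector fields on the base.

On a Fano manifold $M$, the identity component $\au(M)$ of the automorphism group may move the canonical metric, so one must ask whether the $L^2$ norm depends on the metric chosen. Cao, Sun, Yau and Zhang \cite{csyz} treated the \ke case. Cao, Sun and Zhang \cite{csz} then defined a \wpm metric for \kr solitons. They proved that it is independent of the soliton if and only if $\au(M)$ acts trivially on the Kuranishi space \cite[Theorem 3.3]{csz}. They also proved that it is \ka in this case, provided the nearby fibers carry solitons \cite[Theorem 3.5]{csz}. The existence of solitons on the nearby fibers was later characterized by Futaki \cite{futaki23}.

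The only proof of the criterion known to us is the one in \cite{csz}. It differentiates the \wpm integral along a path of solitons and arrives at an orthogonality relation between products of harmonic forms and first eigenfunctions of the twisted Laplacian. An integration by parts in the divergence gauge then turns this relation into a statement about Lie derivatives.

In this paper we show that none of these steps is needed; see Theorem~\ref{main}. The solitons on $M$ form one orbit of $\au(M)$. So the \wpm metric is independent of the soliton exactly when $\au(M)$ acts unitarily on $H^1(M,T^{1,0}M)$. This action is holomorphic, and it is therefore unitary only if it is trivial.

We also supply the passage from $H^1(M,T^{1,0}M)$ to the Kuranishi space itself. It is stated without further argument in \cite{csz}, and it needs some care because $\au(M)$ need not be reductive. Finally, in Theorem~\ref{kahler} we recover the \ka property by means of Schumacher's horizontal lifts, which replace the fourth order equations for the variation of solitons used in \cite{csz}.

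Section~\ref{gauge} fixes notation and states the standard results we use. In Section~\ref{wp} we prove the criterion, and then the \ka property. No result of \cite{csz} is assumed.

\section{The Twisted Kuranishi Gauge}\label{gauge}

Let $M$ be a Fano manifold of dimension $n$, and let $\omega=\ii g_{\ga\bar\gb}\,dz^\ga\wedge d\bar z^\gb$ be a \ka form in $2\pi c_1(M)$. Put $\omega^{[n]}=\omega^n/n!$. The Ricci potential $f$ and the weighted volume form $\Omega$ are determined by
\[
\rc(\omega)=\omega+\ii\pa\db f,\qquad \Omega=e^f\omega^{[n]},\qquad \int_M\Omega=\int_M\omega^{[n]}.
\]
Thus $\rc(\Omega)=\omega$. In other words, if $\Omega$ has density $e^{-\psi}$ in holomorphic coordinates, then $g_{\ga\bar\gb}=\psi_{\ga\bar\gb}$. For a $(1,0)$ vector field $W$ and a Beltrami differential $\phi\in A^{0,1}(M,T^{1,0}M)$ we set
\[
\dd_fW=\frac{L_W\Omega}{\Omega}=\pa_\ga W^\ga-W(\psi),\qquad
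(\dd_f\phi)_{\bar\gb}=\pa_\ga\phi^\ga_{\bar\gb}-\psi_\ga\phi^\ga_{\bar\gb}.
\]
Write $\nabla^{1,0}u=g^{\ga\bar\gb}u_{\bar\gb}\pa_\ga$, $X=\nabla^{1,0}f$ and $\Delta_f=\dd_f\nabla^{1,0}=\Delta+\bar X$. The adjoint $\db^*_f$ and the word \emph{harmonic} always refer to $g$ and $\Omega$. We abbreviate
\[
G=\au(M),\qquad \fh=H^0(M,T^{1,0}M),\qquad V=H^1(M,T^{1,0}M).
\]

\begin{theorem}[Futaki \cite{futaki88}]\label{fut}
The map $W\mapsto-\dd_fW$ is an isomorphism from $\fh$ onto $\ker(1+\Delta_f)$, with inverse $\nabla^{1,0}$.
\end{theorem}

The metric $\omega$ is a \emph{\kr soliton} if $X\in\fh$. Let $K$ be the identity component of the compact group of isometries in $G$, and let $\fk$ be the real space of those $W\in\fh$ for which $\im W$ is Killing. If $u$ is real and $\nabla^{1,0}u$ is holomorphic, then $\im\nabla^{1,0}u$ is Hamiltonian, so $\nabla^{1,0}u\in\fk$. In particular, $X\in\fk$ for a soliton.

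\begin{theorem}[Tian-Zhu \cite{tz00,tz02}]\label{tz}
Let $\omega$ be a \kr soliton.
\begin{enumerate}
\item[(a)] The \kr solitons on $M$ are the metrics $\sigma^*\omega$ with $\sigma\in G$.
\item[(b)] $\fh=\fk+\ii\,\fk+[X,\fh]$.
\end{enumerate}
\end{theorem}

Part (b) is a weak form of their Calabi-Matsushima decomposition, and it follows quickly from Theorem~\ref{fut}. Indeed, $\operatorname{ad}X=2\ii L_{\im X}$ is self-adjoint on $\fh$, so $\fh=\ker(\operatorname{ad}X)+[X,\fh]$. If $[X,W]=0$, then $\im X$ annihilates $\theta=-\dd_fW$. On such functions $\Delta_f$ is a real operator. Hence $\re\theta$ and $\im\theta$ lie in $\ker(1+\Delta_f)$, and $W=\nabla^{1,0}\theta\in\fk+\ii\,\fk$.

Next we recall the Kuranishi family. It is unobstructed, since the Nakano vanishing theorem gives $H^q(M,T^{1,0}M)=0$ for $q\ge2$. We use the weighted adjoint in the classical construction, as in \cite{zhang,csz}.

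\begin{theorem}[Kodaira-Spencer, Kuranishi; see \cite{kodaira,kuranishi}]\label{kur}
Let $\phi_1,\dots,\phi_m$ be a basis of the harmonic Beltrami differentials, and let $\mathbb H$ be the harmonic projection. There is a unique power series $\phi(t)$ with $\phi(0)=0$ and
\begin{equation}\label{mc}
\db\phi(t)=\tfrac12[\phi(t),\phi(t)],\qquad \db^*_f\phi(t)=0,\qquad \mathbb H\phi(t)=\sum t_i\phi_i.
\end{equation}
It converges on a ball $B\subset\C^m$. The vectors $\pa/\pa\bar t_i$ and $\bar e_\gb=\pa_{\bar\gb}-\phi(t)^\ga_{\bar\gb}\pa_\ga$ span the $(0,1)$ tangent bundle of a complex structure on $\XX=M\times B$. This makes $\XX\to B$ a holomorphic family, with fibers $M_t$, whose Kodaira-Spencer map at $0$ is bijective.

Moreover, let $M'$ be a fiber of a family over a smooth base whose Kodaira-Spencer map at $M'$ is bijective. Then each biholomorphism $M\to M'$ extends to an isomorphism of the germs of the two families.
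\end{theorem}

We shrink $B$ whenever necessary. By the last assertion, each $\sigma\in G$ extends to an automorphism $\wt\sigma$ of the germ of the family. It covers an automorphism of $(B,0)$ whose differential is the action of $\sigma$ on $T_0B=V$. We say that \emph{$G$ acts trivially on the Kuranishi space} if each $\sigma\in G$ has an extension covering the identity of $B$. This formulation does not presuppose that the extensions can be arranged into a group action, which may fail for non-reductive groups \cite{doan}.

Finally, for Beltrami differentials $\phi,\chi$ put
\[
b(\phi,\chi)=\int_M\tr(\phi\bar\chi)\,\Omega,\qquad \tr(\phi\bar\chi)=\phi^\ga_{\bar\gb}\,\bar{\chi^\gb_{\bar\ga}}.
\]
Call $\phi$ \emph{symmetric} if the tensor $\phi_{\bar\ga\bar\gb}=g_{\gc\bar\ga}\phi^\gc_{\bar\gb}$ is symmetric. If one of $\phi,\chi$ is symmetric, then $b(\phi,\chi)$ is their $L^2$ product. The next fact is due to Zhang \cite{zhang}; see also \cite{csyz}. Its only role here is to identify the trace formula of \cite{csz} with the usual $L^2$ definition of the \wpm metric. We include a proof for completeness.

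\begin{lemma}\label{sym}
A harmonic Beltrami differential $\phi$ is symmetric.
\end{lemma}

\begin{proof}
Let $\delta=\dd_f\phi$ and $S=\db\delta$. From $\db\phi=0$ and $\psi_{\ga\bar\gb}=g_{\ga\bar\gb}$ we get $S_{\bar\gc\bar\gb}=\phi_{\bar\gb\bar\gc}-\phi_{\bar\gc\bar\gb}$. Take the weighted divergence in the index $\bar\gc$. Since $\db_f^*\phi=0$, this gives $\db_f^*S=\delta$, and so $\|S\|^2=\|\delta\|^2$. Now regard $S$ as a closed $(n,2)$-form with values in $K_M^{-1}$, which has curvature $\omega$ for the metric defined by $\Omega$. The Bochner-Kodaira-Nakano inequality gives $\|\db_f^*S\|^2\ge2\|S\|^2$. Hence $S=0$.
\end{proof}

\section{The Weil-Petersson Metric}\label{wp}

From now on $\omega$ is a \kr soliton on $M$.

\subsection{Independence of the soliton metric}

\begin{definition}[\cite{csz}]
The \emph{\wpm product} of $a,a'\in V$ is $\langle a,a'\rangle_\omega=b(\phi,\phi')$, where $\phi,\phi'$ are the harmonic representatives. By Lemma~\ref{sym} it is their $L^2$ product, so it is positive definite. It is called \emph{well-defined} if it is the same for all \kr solitons on $M$.
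\end{definition}

The criterion of Cao, Sun and Zhang is the equivalence of (1) and (3) below.

\begin{theorem}\label{main}
For a Fano manifold $M$ carrying a \kr soliton, the following are equivalent:
\begin{enumerate}
\item the \wpm metric is well-defined;
\item $\au(M)$ acts trivially on $H^1(M,T^{1,0}M)$;
\item $\au(M)$ acts trivially on the Kuranishi space of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$. Pulling back all the data by $\sigma\in G$ gives
\[
\langle\sigma^*a,\sigma^*a'\rangle_{\sigma^*\omega}=\langle a,a'\rangle_\omega .
\]
By Theorem~\ref{tz}(a), condition (1) therefore says that $G$ acts unitarily on $(V,\langle\cdot,\cdot\rangle_\omega)$. In particular (2) implies (1).

For $W\in\fh$, let $r(W)\in\operatorname{End}V$ be the derivative of the action along the flow of $W+\bar W$. If $\db\phi=0$, then Cartan's formula shows that $L_{\bar W}\phi=\db(\bar W\lrcorner\,\phi)$ is exact. So $r(W)[\phi]=[L_W\phi]$ is complex linear in $W$. If the action is unitary, then $r(W)$ and $\ii\,r(W)=r(\ii W)$ are both skew-Hermitian, which forces $r(W)=0$. As $G$ is connected, (2) follows.

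\smallskip
$(2)\Leftrightarrow(3)$. Differentiating at $0\in B$ shows that (3) implies (2). Conversely, assume (2). Let $\fa\subset\fh$ be the complex subspace of fields that extend to vertical holomorphic vector fields near $M$ in $\XX$. Each $\wt\sigma$ carries vertical fields to vertical fields. Hence $\fa$ is $G$-invariant, that is, $\fa$ is an ideal of $\fh$.

The group $K$ preserves the operators in \eqref{mc}, and by (2) it fixes each $\phi_i$. By uniqueness it fixes $\phi(t)$, so its action on the first factor of $\XX=M\times B$ is holomorphic. Thus $\fk\subset\fa$, and in particular $X\in\fa$. Since $\fa$ is a complex ideal,
\[
\fa\supset\fk+\ii\,\fk+[X,\fh]=\fh .
\]
The flows of the vertical extensions cover the identity of $B$, and their restrictions to $M$ generate $G$. This proves (3).
\end{proof}

\begin{remark}
The triviality of holomorphic unitary representations is a classical form of Liouville's theorem. The observation that $K$ fixes $\phi(t)$ is taken from \cite{csyz}. The idea that the soliton field controls the unipotent radical is indicated in \cite[Remark 3.2]{csz}.
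\end{remark}

The proof also gives \cite[Corollary 3.1]{csz} together with its converse.

\begin{corollary}\label{const}
The \wpm metric of $M$ is well-defined if and only if $h^0(M_t,T^{1,0}M_t)$ is constant near $t=0$.
\end{corollary}

\begin{proof}
We have shown that (1) implies $\fa=\fh$, and that $\fa=\fh$ implies (3). If $\fa=\fh$, then the extensions of a basis of $\fh$ remain independent on nearby fibers, and $h^0$ is constant by upper semicontinuity. If $h^0$ is constant, then $\fa=\fh$ by Grauert's base change theorem.
\end{proof}

\subsection{The K\"ahler property}

This subsection is not needed for Theorem~\ref{main}. We assume that the conditions of that theorem hold. Then $K$ acts on each $M_t$, and we regard each $Y\in\fk$ as the vertical holomorphic field on $\XX$ with the same imaginary part. Let $\fz$ be the space of $K$-invariant elements of $\fk$; it contains $X$.

The existence of solitons on the fibers is known \cite{futaki23}. We need them in the following form, which the perturbation method of LeBrun and Simanca \cite{ls} gives directly.

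\begin{proposition}\label{exist}
There are a smooth family of solitons $\omega_t$ on $M_t$ with $\omega_0=\omega$, and smooth maps $Y:B\to\fz$ and $c:B\to\mathbb R$, such that the Ricci potentials satisfy
\begin{equation}\label{sol}
f_t=c(t)-\dd_{f_t}Y(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be a small $K$-invariant real function of class $C^{2,1/2}$. Put $\Omega'=e^\rho\Omega$, and let $\omega'$ be the Ricci form of $\Omega'$ on $M_t$, which is positive for small $t$. For $Y\in\fz$ set
\[
F(t,\rho,Y)=\log\frac{\Omega'}{(\omega')^{[n]}}+\frac{L_Y\Omega'}{\Omega'}\in C^{0,1/2}.
\]
This function is $K$-invariant, and it is real because $\im Y$ preserves $\Omega'$. By Theorem~\ref{fut}, $F(0,0,X)=f+\dd_fX$ has zero gradient, so it is a constant $c_0$. The derivative of $F$ in $(\rho,Y)$ at $(0,0,X)$ is
\[
(\dot\rho,\dot Y)\longmapsto(1+\Delta+X)\dot\rho+\dd_f\dot Y=(1+\Delta_f)\dot\rho+\dd_f\dot Y .
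\]
On invariant real functions $1+\Delta_f$ is elliptic and self-adjoint, and its kernel lies in $\dd_f\fz$ by Theorem~\ref{fut}. So the derivative is onto, with finite dimensional kernel.

The implicit function theorem and elliptic regularity now give a smooth solution $(\rho(t),Y(t))$ of $F=c_0$ through $(0,X)$. The corresponding metrics $\omega_t=\omega'$ satisfy \eqref{sol}. By Theorem~\ref{fut}, $\nabla^{1,0}f_t=Y(t)$, so they are solitons.
\end{proof}

Let $\Omega_t=e^{f_t}\omega_t^{[n]}$, with density $e^{-\psi}$ in holomorphic coordinates $(z,t)$ on $\XX$. Let $w=\pa/\pa t_k+a^\ga\pa_\ga$ be any $(1,0)$ lift of $\pa/\pa t_k$ to $\XX$. The fiberwise form $\db w$ represents the Kodaira-Spencer class of $\pa/\pa t_k$. The function
\[
\dd w=\pa_\ga a^\ga-w(\psi)
\]
is the divergence of $w$ for the product of $\Omega_t$ with the Euclidean volume of $B$. Therefore
\begin{equation}\label{mass}
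\int_{M_t}(\dd w)\,\Omega_t=\frac{\pa}{\pa t_k}\int_{M_t}\Omega_t=0 .
\end{equation}

The \emph{horizontal lift} $v_k$ is the lift orthogonal to the fibers for the global form $\ii\pa\db\psi$ on $\XX$. It is characterized by $v_k(\psi_{\bar\gb})=0$ for all $\gb$. The following is the analogue for solitons of a result of Schumacher \cite{sch}.

\begin{proposition}\label{hor}
We have $\dd v_k=0$, and $A_k=\db v_k$ is symmetric and harmonic on every fiber.
\end{proposition}

\begin{proof}
Drop the index $k$ and put $u=\dd v$. Differentiating $v(\psi_{\bar\gb})=0$ in $\bar z^\gc$ and in $z^\gc$ gives
\[
A^\ga_{\bar\gc}\,g_{\ga\bar\gb}=-v(\psi_{\bar\gb\bar\gc}),\qquad
v(g_{\gc\bar\gb})=-(\pa_\gc a^\ga)\,g_{\ga\bar\gb}.
\]
The first identity shows that $A$ is symmetric. The second shows that
\[
v(f_t)=-v(\psi)-v(\log\det g)=u .
\]
Also $u_{\bar\gb}=(\dd_{f_t}A)_{\bar\gb}-v(\psi_{\bar\gb})=(\dd_{f_t}A)_{\bar\gb}$. So for every smooth $(1,0)$ field $W$ on $M_t$, the divergence theorem gives
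\begin{equation}\label{ibp}
b_t(A,\db W)=-\int_{M_t}\bar W(u)\,\Omega_t ,
\end{equation}
where $b_t$ is the form $b$ of $(M_t,\omega_t)$. It therefore suffices to prove that $u=0$.

A fixed $Y\in\fz$ is holomorphic on $\XX$, so $\bar v(\dd_{f_t}Y)=-Y^\ga\,\bar v(\psi_\ga)=0$. Since $\dd_{f_t}Y$ is real, $v(\dd_{f_t}Y)=0$ as well. Applying $v$ to \eqref{sol} thus gives
\[
u=\frac{\pa c}{\pa t_k}-\dd_{f_t}Z,\qquad Z=\frac{\pa Y}{\pa t_k}\in\fz\otimes\C .
\]
The field $Z$ is holomorphic on $M_t$, so $\nabla^{1,0}u=Z$ by Theorem~\ref{fut}. Taking $W=Z$ in \eqref{ibp} gives $\int_{M_t}|\db u|^2\,\Omega_t=0$. Hence $u$ is constant on $M_t$, and $u=0$ by \eqref{mass}.
\end{proof}

We can now prove \cite[Theorem 3.5]{csz}. As in that paper, we show that the first derivatives of the metric vanish at the origin.

\begin{theorem}\label{kahler}
Suppose that the \wpm metric of the soliton $(M,\omega)$ is well-defined. Then each nearby $M_t$ carries a soliton and has a well-defined \wpm metric. The resulting Hermitian metric on $B$ is K\"ahler, and the coordinates of Theorem~\ref{kur} are normal at $0$.
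\end{theorem}

\begin{proof}
By Proposition~\ref{hor}, the metric defined by the family $\omega_t$ has the smooth coefficients $h_{i\bar j}=b_t(A_i,A_j)$. Let $w_i$ be the lift of $\pa/\pa t_i$ given by the product $\XX=M\times B$, and let $W_i=w_i-v_i$, a vertical field. Write $\pa_i\phi=\pa\phi(t)/\pa t_i$. In the notation of Theorem~\ref{kur}, with types taken on $M_t$,
\[
(\db w_i)(\bar e_\gb)=[\bar e_\gb,w_i]^{1,0}=(\pa_i\phi)^\ga_{\bar\gb}\,(\pa_\ga)^{1,0}
=(\pa_i\phi)^\ga_{\bar\gb}\,e_\ga+O(|t|^2).
\]
At $t=0$ the cohomologous forms $\db w_i=\phi_i$ and $A_i$ are both harmonic, so they agree. Thus $W_i|_M\in\fh$ and $\db W_i=O(|t|)$. Harmonic forms are orthogonal to exact ones, so
\[
h_{i\bar j}=b_t(\db w_i,\db w_j)-b_t(\db W_i,\db W_j)
=\int_M\tr\big(\pa_i\phi\,\bar{\pa_j\phi}\big)\,\Omega_t+O(|t|^2).
\]
Since $\dd v_k=0$, we have $\pa\Omega_t/\pa t_k=(\dd w_k)\Omega_t=L_{W_k}\Omega_t$. As $\phi(t)$ is holomorphic in $t$, Stokes' theorem gives
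\[
\frac{\pa h_{i\bar j}}{\pa t_k}(0)
=b\big(\pa_k\pa_i\phi(0),\phi_j\big)-b\big(L_{W_k}\phi_i,\phi_j\big)-b\big(\phi_i,L_{\bar W_k}\phi_j\big).
\]
The first term vanishes because $\mathbb H\phi(t)$ is linear in $t$. The other two vanish because both Lie derivatives are $\db$-exact, by the proof of Theorem~\ref{main}. Since $h$ is Hermitian, $dh_{i\bar j}(0)=0$.

It remains to move the base point. By Corollary~\ref{const}, $h^0(M_t,T^{1,0}M_t)$ is constant. So is $h^1(M_t,T^{1,0}M_t)$, since the Euler characteristic is constant and the higher cohomology vanishes. For small $t$ the matrix $(h_{i\bar j})$ is positive definite, so the Kodaira-Spencer map at $t$ is injective, hence bijective. By Theorem~\ref{kur}, the germ of $\XX$ along $M_t$ is then isomorphic to the Kuranishi family of $(M_t,\omega_t)$. Corollary~\ref{const} shows that the \wpm metric of $M_t$ is well-defined. The computation above, applied to $M_t$, gives holomorphic normal coordinates at $t$. Hence the metric is K\"ahler.
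\end{proof}

\begin{remark}
The pointwise expansions in \cite[Theorems 3.4 and 3.6]{csz} were not needed above, and we do not reprove them. The integral identity in the second of these theorems does not require them either. Suppose, as there, that $\Omega_t=e^\rho\det\big(I-\phi(t)\bar{\phi(t)}\big)\Omega$ with $\rho=O(|t|^2)$. The total mass of $\Omega_t$ is constant, so its $t_i\bar t_j$ coefficient vanishes. This says that
\[
\int_M\frac{\pa^2\rho}{\pa t_i\pa\bar t_j}\Big|_{t=0}\,\Omega=\int_M\tr(\phi_i\bar\phi_j)\,\Omega=h_{i\bar j}(0).
\]
\end{remark}

\end{document}
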